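\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\epsilon}
\renewcommand{\l}{\lambda}
\renewcommand{\L}{\Lambda}
\renewcommand{\d}{\delta}
\newcommand{\COA}{\mathscr A}
\newcommand{\COB}{\mathscr B}
\newcommand{\CH}{\mathcal H}
\newcommand{\CW}{\mathcal W}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gp}{\mathfrak p}
\newcommand{\sE}{\mathsf E}
\newcommand{\xc}{\xi_{\mathrm{cl}}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Landau operator with an expanding potential]
{The Landau operator with an expanding potential:
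the optimal class of potentials and the second term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the eigenvalues of the Landau operator with the potential $V(x/t)$ as $t\to\infty$. The quasi-classical formula of Rozenblum and Sobolev, known for $V\in L^1\cap L^2$, is proved under a condition of the type $V_+\in L^1$, $V_-\in L\log L$, and no weaker condition on the distribution of $V$ suffices. We also find the second term, which has order $t$ and is an integral over the jumps of $V$. For piecewise Lipschitz potentials with interfaces of finite perimeter, the two-term formula holds at almost every energy. For all bounded $BV$ potentials it holds after averaging in the energy, and the averaging cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $H_0=(-i\nabla-\mathbf a)^2$ be the Landau operator in $L^2(\R^2)$ with a constant field $B=\operatorname{curl}\mathbf a>0$. Its spectrum is the set of Landau levels $\L_q=B(2q+1)$, $q=0,1,\dots$, each of infinite multiplicity. The components of the complement of this set, $(-\infty,\L_0)$ included, will be called \emph{gaps}. A decaying real potential produces discrete eigenvalues in the gaps. We count them for
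\[
H^{(t)}=H_0+V^{(t)},\qquad V^{(t)}(x)=V(x/t),\qquad t\to\infty .
\]
Throughout, $\l_1<\l_2$ belong to the same gap, and $\l_1=-\infty$ is allowed in the lowest one. The number of eigenvalues in $(\l_1,\l_2)$ is denoted by $N(\l_1,\l_2;H^{(t)})$, or by $N(\l_2;H^{(t)})$ if $\l_1=-\infty$. Put
\[
\COA(\l_1,\l_2;V)=\frac B{2\pi}\sum_{q\ge0}\bigl|\{x:\l_1<\L_q+V(x)<\l_2\}\bigr|.
\]
Rozenblum and Sobolev \cite{RS} proved that for $V\in L^1\cap L^2$
\begin{equation}\label{RS}
\begin{split}
\COA(\l_1,\l_2;V)&\le\liminf_{t\to\infty}t^{-2}N(\l_1,\l_2;H^{(t)})\\
&\le\limsup_{t\to\infty}t^{-2}N(\l_1,\l_2;H^{(t)})\le\COA(\l_1-0,\l_2+0;V).
\end{split}
\end{equation}
The two bounds coincide if the level sets $\{V=\l_i-\L_q\}$ have measure zero. Pushnitski \cite{Pu} gave another proof for the same class of $V$, allowing anisotropic dilations. For smooth $V$ and non-critical energies the remainder is $O(1)$; see Ivrii \cite{Iv} and Dimassi and Duong \cite{DD}.

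Terms of order $t$ are known in two neighbouring problems. One is the magnetic Dirichlet Laplacian in a $C^2$ domain, treated by Cornean, Fournais, Frank and Helffer \cite{CFFH}. The other concerns Toeplitz operators with a symbol that jumps along a regular curve; see \cite{Ol,CE,LSS}, and \cite{CG} for recent examples with a rougher boundary. We know of no such result for $H^{(t)}$.

Our first aim is to find the natural class of potentials for \eqref{RS}. Let $V_\pm=\max(\pm V,0)$ and $\Phi(s)=s\log(e+s)$.

\begin{thm}\label{first:thm}
Suppose that
\begin{equation}\label{class}
\int_{|V|>\e}\bigl(V_++\Phi(V_-)\bigr)\,dx<\infty\qquad\text{for every }\e>0.
\end{equation}
Then the form sum $H^{(t)}$ is semi-bounded, has discrete spectrum in the gaps, and satisfies \eqref{RS}.
\end{thm}

No rate of decay at infinity is required here. Theorem \ref{sharp:thm} below shows that \eqref{class} is optimal.

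Our second aim is the next term. For $a<b$ let $u(y)=a$ for $y<0$ and $u(y)=b$ for $y>0$. Denote by $E_0(k)<E_1(k)<\cdots$ the eigenvalues of
\[
\gh(k)=-\frac{d^2}{dy^2}+B^2y^2+u(y+k)\quad\text{in }L^2(\R).
\]
These are the band functions of a straight edge, cf.\ \cite{BMR}. Each $E_q$ increases strictly from $\L_q+a$ to $\L_q+b$ as $k$ runs over $\R$. Let $k_q$ be the inverse function, and set
\[
\beta(\l;a,b)=\frac B{2\pi}\sum_{q:\ a<\l-\L_q<b}k_q(\l).
\]
For $V\in BV_{\rm loc}$ let $\Gamma_V$ be the jump set, and let $a(y)<b(y)$ be the one-sided values of $V$ at $y\in\Gamma_V$, see \cite{AFP}. With $\CH^1$ denoting length, define
\[
\COB(\l;V)=\int_{\Gamma_V}\beta\bigl(\l;a(y),b(y)\bigr)\,d\CH^1(y),\qquad \COB(-\infty;V)=0.
\]
The reduced boundary of a set $\Omega$ of finite perimeter is denoted by $\partial^*\Omega$.

\begin{thm}\label{second:thm}
Let $\R^2$ be partitioned into finitely many sets $\Omega_j$ of finite perimeter. Let $V=V_j$ on $\Omega_j$, where the $V_j$ are Lipschitz on $\R^2$ and tend to zero at infinity. Then, for $\l_1,\l_2$ outside a set of measure zero,
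\begin{equation}\label{two}
N(\l_1,\l_2;H^{(t)})=t^2\COA(\l_1,\l_2;V)+t\bigl(\COB(\l_2;V)-\COB(\l_1;V)\bigr)+o(t).
\end{equation}
If in addition $V_j\in C^1$, then \eqref{two} holds whenever all the finite numbers $\mu=\l_i-\L_q$ satisfy
\begin{equation}\label{reg}
\bigl|\{|V-\mu|<r\}\bigr|=O(r)\ \ (r\to0),\qquad
\sum_j\int_{\partial^*\Omega_j}|V_j-\mu|^{-1/2}d\CH^1<\infty .
\end{equation}
\end{thm}

For example, let $V=v\chi_\Omega$, where $0<|v|<2B$ and $\Omega$ is any bounded set of finite, non-zero perimeter. If $\l_1,\l_2$ lie strictly between $\L_q$ and $\L_q+v$, then $\COA=0$, and the coefficient of $t$ is the positive number $\frac B{2\pi}\CH^1(\partial^*\Omega)\bigl(k_q(\l_2)-k_q(\l_1)\bigr)$.

After averaging in the energy, no piecewise structure is needed.

\begin{thm}\label{BV:thm}
Let $V\in L^1\cap L^\infty$, and let $I$ be a compact interval in a gap.

\textup{(a)} If $\|V(\cdot+y)-V\|_1\le C|y|^\alpha$ with $0<\alpha\le1$, then
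\[
\iint_{\l_1<\l_2,\ \l_i\in I}\bigl|N(\l_1,\l_2;H^{(t)})-t^2\COA(\l_1,\l_2;V)\bigr|\,d\l_1d\l_2=O(t^{2-\alpha}).
\]

\textup{(b)} If $V\in BV(\R^2)$, which is the case $\alpha=1$, then for $f\in C^1$ supported in $I$
\[
\tr f(H^{(t)})=\frac{Bt^2}{2\pi}\sum_{q\ge0}\int f(\L_q+V)\,dx-t\int f'(\l)\COB(\l;V)\,d\l+o(t).
\]
\end{thm}

The last theorem rules out three natural improvements: a wider class in Theorem \ref{first:thm}, the existence of the limit in \eqref{RS} at all energies, and the extension of Theorem \ref{second:thm} to all of $BV$.

\begin{thm}\label{sharp:thm}
\textup{(a)} Let $V:\R^2\to\R$ violate \eqref{class}, while $|\{|V|>\e\}|<\infty$ for all $\e>0$. Then there is a function $\tilde V$ whose non-zero values have the same distribution as those of $V$, such that every $\tilde V^{(t)}$ is $H_0$-compact and
\[
\limsup_{t\to\infty}t^{-2}N(\l_1,\l_2;H_0+\tilde V^{(t)})=\infty\quad\text{whenever }\l_1>\L_0,
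\]
although the right-hand side of \eqref{RS} is finite.

\textup{(b)} For each $\l<\L_0$ there is a bounded, compactly supported $V$ for which the lower and upper limits of $t^{-2}N(\l;H^{(t)})$ are distinct and equal the two bounds in \eqref{RS}.

\textup{(c)} There is a continuous, compactly supported $V\in BV$ such that
\[
\limsup_{t\to\infty}t^{-1}\bigl(N(\l;H^{(t)})-t^2\COA(-\infty,\l;V)\bigr)=+\infty\quad\text{for a.e. }\l\in(0,B).
\]
\end{thm}

The class $L\log L$ is familiar from the non-magnetic problem in the plane. We use Solomyak's estimate \cite{So}; its sharpness is discussed in \cite{Sh}, and the failure of the Weyl law in $L^1$ goes back to Birman and Laptev \cite{BL}. We make no claim about the second term for unbounded $V$, nor about the rate in $o(t)$.

The proofs rest on a doubling argument. A Landau subspace has no rapidly decaying Wannier basis, because its Chern number is non-zero \cite{Th}. Its sum with the complex conjugate subspace has Chern number zero and does have one. This is a known phenomenon \cite{Pa}, and our basis is a relative of the Wilson bases of \cite{DJJ}. Conjugation preserves the spectrum, so doubling merely multiplies the counting function by two. In the new basis the operator is a matrix whose off-diagonal entries are controlled by the local oscillation of the potential. We enclose it between two block-diagonal matrices and average over the position of the blocks. This gives upper and lower bounds for the remainder by integrals of local functionals, which are evaluated by blowing up $V$.

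Section \ref{index:sect} contains the abstract preliminaries, and Section \ref{matrix:sect} the reduction to finite matrices. The straight edge is treated in Section \ref{edge:sect}. Theorems \ref{second:thm} and \ref{BV:thm} are proved in Section \ref{second:sect}, Theorem \ref{first:thm} in Section \ref{first:sect}, and Theorem \ref{sharp:thm} in Section \ref{sharp:sect}. By a change of units we assume from now on that $B=2\pi$. We write $\jb x=(1+|x|^2)^{1/2}$, and $\chi(\cdots)$ is the indicator of the condition in brackets.

\section{Relative counting functions}\label{index:sect}

For orthogonal projections $E,F$ with compact difference put
\[
\ind(E,F)=\dim(\Ran E\cap\Ker F)-\dim(\Ran F\cap\Ker E).
\]
This index is additive: $\ind(E,G)=\ind(E,F)+\ind(F,G)$, see \cite{ASS}. Let $A$ be a semi-bounded self-adjoint operator, possibly acting in a closed subspace, and let $\sE_A(\l)$ be its spectral projection for $(-\infty,\l)$. Following \cite{Pu}, for $\l$ in a gap we set
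\[
\xi(\l;A)=\ind\bigl(\sE_A(\l),\sE_{H_0}(\l)\bigr),
\]
provided that the two projections differ by a compact operator.

\begin{lem}\label{mono:lem}
Let $\xi(\l;A)$ and $\xi(\l;A')$ be defined. Suppose that the form domain of $A'$ has a subspace of codimension $r$ on which the form of $A$ is defined and $A[u]\le A'[u]$. Then $\xi(\l;A')\le\xi(\l;A)+r$.
\end{lem}

\begin{proof}
A non-zero vector $u$ of this subspace cannot lie in $\Ran\sE_{A'}(\l)\cap\Ker\sE_A(\l)$, since then $\l\|u\|^2\le A[u]\le A'[u]<\l\|u\|^2$. Hence $\ind(\sE_{A'}(\l),\sE_A(\l))\le r$.
\end{proof}

\begin{lem}\label{orlicz:lem}
Let $W\ge0$, $\Phi(W)\in L^1$ and $\eta>0$. Then $W$ is $H_0$-form-compact, and $\int W|u|^2\le\eta(H_0+1)[u]$ on a subspace of codimension at most $C_\eta\int\Phi(W)$.
\end{lem}

\begin{proof}
Let $S$ be a unit square, and let $\|W\|_S$ be the Luxemburg norm associated with $\Phi$ on $S$. Solomyak's theorem \cite{So} states that the form $\int_SW|u|^2$ generates a compact operator in $H^1(S)$ with at most $Cs^{-1}\|W\|_S$ eigenvalues above $s$. A gauge transformation makes $\mathbf a$ bounded on $S$ by an absolute constant, so the same is true for the magnetic Sobolev norm.

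Take $s=\eta$. The number of these eigenvalues is zero unless $\|W\|_S\ge c:=\eta/C$. In that case convexity gives
\[
\|W\|_S\le c\int_S\Phi(W/c)\le C_\eta\int_S\Phi(W).
\]
Summation over a tiling by unit squares proves the estimate. Since $\eta$ is arbitrary, compactness follows.
\end{proof}

Under condition \eqref{class}, the resolvents of $H^{(t)}$ and $H_0$ differ by a compact operator. Indeed, for $0\le W\in L^1$ the variational principle gives
\[
0\le(H_0+1)^{-1}-(H_0+W+1)^{-1}\le(H_0+1)^{-1}W(H_0+1)^{-1},
\]
and the right-hand side is of trace class. Together with Lemma \ref{orlicz:lem}, this covers the potential $V\chi(|V|>\e)$, which tends to $V$ uniformly as $\e\to0$. Thus $\xi(\l;U):=\xi(\l;H_0+U)$ is defined for all $U$ satisfying \eqref{class}. Its quasi-classical counterpart is
\[
\xc(\l;U)=\int\bigl(\ell(\l-U(x))-\ell(\l)\bigr)\,dx,\qquad\ell(\l)=\#\{q:\L_q<\l\}.
\]
In each gap both functions are non-decreasing and left continuous. Moreover, $\xc(\l;V^{(t)})=t^2\xc(\l;V)$ and
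\begin{equation}\label{diff}
\begin{split}
N(\l_1,\l_2;H_0+U)&=\xi(\l_2;U)-\xi(\l_1+0;U),\\
\COA(\l_1,\l_2;U)&=\xc(\l_2;U)-\xc(\l_1+0;U),
\end{split}
\end{equation}
where the values at $-\infty$ are zero.

\section{Reduction to finite matrices}\label{matrix:sect}

\subsection{A localized basis}
We use the gauge $H_0=-\partial_1^2+(-i\partial_2-2\pi x_1)^2$. Let $h_q$ be the real normalized eigenfunctions of $\gh_0=-d^2/dy^2+4\pi^2y^2$. The operator
\[
\CW_q\phi(x)=\int e^{2\pi ikx_2}h_q(x_1-k)\phi(k)\,dk
\]
maps $L^2(\R)$ unitarily onto the $q$-th Landau subspace, and takes Schwartz functions to Schwartz functions. The magnetic translations $\tau_zv(x)=e^{2\pi iz_1x_2}v(x-z)$ commute with $H_0$. For $m,n\in\Z^2$ we have $\tau_m\tau_n=\tau_{m+n}$ and
\[
\tau_n\CW_q\phi=\CW_q\phi^n,\qquad\phi^n(k)=e^{-2\pi ikn_2}\phi(k-n_1).
\]
Let $\overline{H_0}$ be the complex conjugate operator and $\mathbf H_0=H_0\oplus\overline{H_0}$. For real $U$, the function $\xi$ of $\mathbf H_0+U$ relative to $\mathbf H_0$ equals $2\xi(\l;U)$.

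\begin{lem}\label{basis:lem}
There are Schwartz functions $\phi_\sigma,\psi_\sigma$, $\sigma=1,2$, such that for each $q$ the vectors
\[
e_{qn\sigma}=\bigl(\tau_n\CW_q\phi_\sigma,\ \overline{\tau_n\CW_q\psi_\sigma}\bigr),\qquad n\in\Z^2,\ \sigma=1,2,
\]
form an orthonormal basis of $\Ker(\mathbf H_0-\L_q)$.
\end{lem}

\begin{proof}
The Zak transform $Z\phi(k,\theta)=\sum_m\phi(k+m)e^{-2\pi im\theta}$ is unitary from $L^2(\R)$ onto $L^2([0,1]^2)$. It maps the Schwartz space onto the smooth functions that are $1$-periodic in $\theta$ and acquire the factor $e^{2\pi i\theta}$ under $k\mapsto k+1$, see \cite[Ch.~8]{Gr}. The antiunitary map $Z'\psi(k,\theta)=\overline{Z\psi(-k,-\theta)}$ does the same with the factor $e^{-2\pi i\theta}$. Both transforms turn the operation $\phi\mapsto\phi^n$ into multiplication by $e^{-2\pi i(kn_2+\theta n_1)}$. The map $(\CW_q\phi,\overline{\CW_q\psi})\mapsto(Z\phi,Z'\psi)$ is linear and unitary.

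It therefore suffices to find a smooth unitary $2\times2$ matrix $G(k,\theta)$, periodic in $\theta$, such that
\[
G(k+1,\theta)=\diag(e^{2\pi i\theta},e^{-2\pi i\theta})\,G(k,\theta),
\]
and to take its columns as $(Z\phi_\sigma,Z'\psi_\sigma)$. Let $D(\theta)=\diag(e^{2\pi i\theta},1)$. Let $O(k)$, $0\le k\le1$, be a smooth path of rotations whose angle is $0$ near $k=0$ and $\pi/2$ near $k=1$. Then $G=D(\theta)O(k)D(-\theta)O(k)^{-1}$ extends to the required function.
\end{proof}

\subsection{Bracketing}
Fix $M>0$ and a number $\l_*$ above all energies under consideration. Let $J$ satisfy $\L_{J+1}>\l_*+M+1$, let $P$ project onto the levels $q\le J$ of $\mathbf H_0$, and put $P^\perp=I-P$. For $|U|\le M$ define on $\Ran P$
\[
A^+(U)=P(\mathbf H_0+U)P,\qquad A^-(U)=A^+(U)-\varepsilon_JPUP^\perp UP,
\]
where $\varepsilon_J=(\L_{J+1}-M-\l_*)^{-1}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{schur}
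\mathbf H_0+U\ge A^-(U)\oplus\l_*P^\perp .
\end{equation}
Below a second large parameter $R$ appears. Constants $C$ may depend on $M,\l_*,J$ but not on $R$; constants $C_R$ may also depend on $R$.

Put
\[
w(x)=\jb x^{-12},\qquad\|U\|_{(n)}=\int|U(x)|w(x-n)\,dx,\qquad\omega_n(U)=\min_c\|U-c\|_{(n)}.
\]
In the basis of Lemma \ref{basis:lem}, $A^\pm$ is a matrix with entries $A^\pm_{mn}$, $m,n\in\Z^2$, which are blocks of size $2(J+1)$. We write $\L$ for the matrix of $\mathbf H_0$ and for its blocks. For every $c\in[-M,M]$,
\begin{equation}\label{entries}
\bigl\|A^\pm_{mn}-(\L+c)\d_{mn}\bigr\|\le C\jb{m-n}^{-4}\|U-c\|_{(n)}.
\end{equation}
For $A^+$ this follows from $|e_{qm\sigma}(x)||e_{q'n\sigma'}(x)|\le C\jb{m-n}^{-4}w(x-n)$. For $A^-$ use in addition
\[
PUP^\perp UP=P(U-c)^2P-(P(U-c)P)^2,\qquad|U-c|\le2M.
\]
We shall apply \eqref{entries} through the inequality
\begin{equation}\label{rows}
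|(Kv,v)|\le\sum_n|v_n|^2\sum_m\|K_{mn}\|,\qquad K=K^*.
\end{equation}

Let $Q=\{0,\dots,R-1\}^2$, and let $\Pi$ project onto the span of the $e_{qn\sigma}$ with $q\le J$, $n\in Q$. For $n\in Q$ put $r_n=\dist(n,\Z^2\setminus Q)$, so that $\sum_{n\in Q}r_n^{-2}\le CR$. On $\Ran\Pi$ define
\[
A_Q^\pm(U)=\Pi A^\pm(U)\Pi\pm F(U),\qquad F(U)=C_0\diag\bigl(r_n^{-2}\omega_n(U)\bigr)_{n\in Q}.
\]
By \eqref{entries} we can choose $C_0$, independent of $R$, such that $\sum_{m\notin Q}\|A_{mn}^\pm\|\le C_0r_n^{-2}\omega_n$ for $n\in Q$. Introduce the probability densities
\[
\rho_q=\frac1{2R^2}\sum_{n\in Q,\,\sigma}|e_{qn\sigma}|^2
\]
and the local functionals
\begin{align*}
d^+(\l;U)&=\frac1{2R^2}N\bigl(\l+0;A_Q^-(U)\bigr)-\sum_{q\le J}\int\chi(\L_q+U<\l)\rho_q\,dx,\\
d^-(\l;U)&=\frac1{2R^2}N\bigl(\l;A_Q^+(U)\bigr)-\sum_{q\le J}\int\chi(\L_q+U\le\l)\rho_q\,dx .
\end{align*}
They are bounded. On the set $\{|U|\le M\}$ with the $L^1_{\rm loc}$ topology, $d^+$ is upper and $d^-$ is lower semicontinuous.

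\begin{lem}\label{bracket:lem}
Let $U\in L^1$, $|U|\le M$, and let $\l<\l_*$ lie in a gap. Then
\begin{align}
\xi(\l+0;U)-\xc(\l;U)&\le\int_{\R^2}d^+\bigl(\l;U(z+\cdot)\bigr)\,dz,\label{up}\\
\xi(\l;U)-\xc(\l+0;U)&\ge\int_{\R^2}d^-\bigl(\l;U(z+\cdot)\bigr)\,dz.\label{low}
\end{align}
\end{lem}

\begin{proof}
Tile $\Z^2$ by the squares $Q+Rj$, $j\in\Z^2$, and apply \eqref{rows} to the entries that connect different squares. After identifying the blocks by magnetic translations, we obtain
\[
\bigoplus_jA_Q^-\bigl(U(Rj+\cdot)\bigr)\le A^-(U),\qquad
A^+(U)\le\bigoplus_jA_Q^+\bigl(U(Rj+\cdot)\bigr).
\]
The blocks tend to $\L$ as $|j|\to\infty$, because $U\in L^1$. Hence $\xi$ is defined for these orthogonal sums, and it is the sum of the contributions of the blocks. By \eqref{schur} and Lemma \ref{mono:lem},
\[
2\xi(\l+0;U)\le\sum_j\Bigl(N\bigl(\l+0;A_Q^-(U(Rj+\cdot))\bigr)-2R^2\ell(\l)\Bigr).
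\]
The left-hand side is invariant under translations of $U$. Replace $U$ by $U(z+\cdot)$, average over $z\in[0,R]^2$, and subtract the identity
\[
\xc(\l;U)=\int\Bigl(\sum_{q\le J}\int\chi(\L_q+U(z+x)<\l)\rho_q(x)\,dx-\ell(\l)\Bigr)dz.
\]
This gives \eqref{up}. The bound \eqref{low} follows in the same way, since $A^+$ is a restriction of the form of $\mathbf H_0+U$.
\end{proof}

\subsection{Bounds for the local functionals}
By \eqref{entries} and \eqref{rows}, for any numbers $c_n\in[-M,M]$ both matrices $A_Q^\pm(U)$ lie between the two diagonal matrices
\begin{equation}\label{dom}
\diag\bigl(\L+c_n\pm C\|U-c_n\|_{(n)}\bigr)_{n\in Q}.
\end{equation}
Choose $c_n$ to realize $\omega_n$, and compare both terms of $d^\pm$ with the counting function of $\diag(\L+c_n)$. Since $\int|\chi(a<\l)-\chi(b<\l)|\,d\l=|a-b|$, we get
\begin{equation}\label{dL1}
\int_\R|d^\pm(\l;U)|\,d\l\le CR^{-2}\sum_{n\in Q}\omega_n(U).
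\end{equation}
Next take all $c_n=c$, and put $\d(c)=\dist(\l-c,\{\L_q\})$. Then
\begin{equation}\label{dpoint}
\begin{split}
|d^\pm(\l;U)|&\le C_R\,\chi\bigl(C_R\|U-c\|_{(0)}\ge\d(c)\bigr)+C_R\int\chi\bigl(|U-c|\ge\d(c)\bigr)w\,dx\\
&\le C_R\,\d(c)^{-2}\int|U-c|^2w\,dx .
\end{split}
\end{equation}
Finally, the choice $c=U(z+n)$ gives
\begin{equation}\label{omega}
\int\omega_n\bigl(U(z+\cdot)\bigr)\,dz\le\int w(y)\|U(\cdot+y)-U\|_1\,dy.
\end{equation}
Combining \eqref{dL1}, \eqref{omega} and Lemma \ref{bracket:lem}, we obtain for $V\in L^1\cap L^\infty$
\begin{equation}\label{L1}
\int_{-\infty}^{\l_*}\bigl|t^{-2}\xi(\l;V^{(t)})-\xc(\l;V)\bigr|\,d\l\le C\int w(y)\|V(\cdot+y/t)-V\|_1\,dy .
\end{equation}

Note that \eqref{low}, and \eqref{dL1} for $d^-$, involve only $A^+$, so their proofs use no upper bound on $U$. Thus, if $V\in L^1$ is merely bounded below, \eqref{L1} still holds for the negative part of the difference.

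\section{The model operator: a straight edge}\label{edge:sect}

Let $-M\le a<b\le M$, let $\nu$ be a unit vector, and put $S_s(x)=u(x\cdot\nu+s)$ with $u$ as in the Introduction. Define
\[
\beta^\pm_{R,J}(\l)=\int_\R d^\pm(\l;S_s)\,ds,\qquad
\varkappa=\frac{b-a}{\min(\d(a),\d(b))},\qquad\Upsilon=\min(\varkappa^{1/2},\varkappa^2).
\]
Observe that $\int_{-\infty}^{\l_*}\Upsilon\,d\l\le C(b-a)$.

\begin{lem}\label{edge:lem}
For $\l<\l_*$ we have $\int|d^\pm(\l;S_s)|\,ds\le C\Upsilon$ and $|\beta(\l;a,b)|\le C\Upsilon$. If $\mathfrak m$ is a measure on the set of parameters $(\l,a,b,\nu)$ with $\int\Upsilon\,d\mathfrak m<\infty$, then
\[
\lim_{J\to\infty}\limsup_{R\to\infty}\int|\beta^\pm_{R,J}-\beta|\,d\mathfrak m=0.
\]
\end{lem}

\begin{proof}
\emph{Step 1: the majorant.} Use \eqref{dom} with $c_n=S_s(n)$, for which
\[
\|S_s-c_n\|_{(n)}\le C(b-a)\jb{n\cdot\nu+s}^{-2}.
\]
The eigenvalue count in $d^\pm$ differs from that of $\diag(\L+c_n)$ by at most $C\#\{n\in Q:\jb{n\cdot\nu+s}^2\le C\varkappa\}$. The integral of this quantity over $s$ is at most $CR^2\Upsilon$. In the second term of $d^\pm$, replacing $S_s$ by $c_n$ under $|e_{qn\sigma}|^2$ costs at most $C\jb{n\cdot\nu+s}^{-2}$, and costs nothing unless $\varkappa\ge1$. This proves the first bound.

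\emph{Step 2: the fibres.} Let $p$ project onto the span of $h_0,\dots,h_J$, and let $u_k=u(\cdot+k)$. Put
\[
\gh^+_J(k)=p\,\gh(k)\,p,\qquad\gh_J^-(k)=\gh^+_J(k)-\varepsilon_J\,pu_kp^\perp u_kp .
\]
The function $v=u_k-u(k)$ vanishes for $|y|<|k|$. Hence $|v|\le b-a$ and $|v|\le C(b-a)\jb k^{-2}\gh_0$. Also $0\le pu_kp^\perp u_kp\le2Mp|v|p$. By the min-max principle, the eigenvalues of $\gh_J^\pm(k)$ satisfy
\begin{equation}\label{bands}
|E_{q,J}^\pm(k)-\L_q-u(k)|\le C(b-a)\min\bigl(1,\L_q\jb k^{-2}\bigr),
\end{equation}
with $C$ depending only on $M$. Therefore the functions
\[
\beta_J^\pm(\l)=\sum_{q\le J}\int\bigl(\chi(E_{q,J}^\mp(k)<\l)-\chi(\L_q+u(k)<\l)\bigr)\,dk
\]
are bounded by $C\Upsilon$ for $\l<\l_*$, \emph{uniformly in $J$}.

As $J\to\infty$, we have $E^\pm_{q,J}(k)\to E_q(k)$, by the Rayleigh--Ritz principle and because $\varepsilon_J\to0$. The function $E_q$ is continuous, and by \eqref{bands} it has the limits $\L_q+a$ and $\L_q+b$. It is strictly increasing, since an increase of $k$ raises the potential on an interval, and eigenfunctions do not vanish on intervals. Thus, if $\varkappa<\infty$, dominated convergence shows that both one-sided limits of $\beta_J^\pm$ at $\l$ tend to
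\[
\sum_q\int\bigl(\chi(E_q(k)<\l)-\chi(\L_q+u(k)<\l)\bigr)\,dk=\beta(\l;a,b).
\]
In particular, $|\beta|\le C\Upsilon$.

\emph{Step 3: the limit $R\to\infty$.} For a polynomial $f$,
\begin{equation}\label{mom}
-\int f'\beta^\pm_{R,J}\,d\l=\int\Bigl(\frac{\tr f(A_Q^\mp(S_s))}{2R^2}-\sum_{q\le J}\int f(\L_q+S_s)\rho_q\,dx\Bigr)ds .
\end{equation}
By \eqref{entries}, the trace norms of $F$ and $(P-\Pi)A^\mp\Pi$ do not exceed $C\sum_{n\in Q}r_n^{-2}\omega_n$. Moreover, $\int\omega_n(S_s)\,ds\le C(b-a)$. So we may replace $\tr f(A_Q^\mp)$ by $\tr\Pi f(A^\mp)\Pi$ with an error $O(1/R)$ in \eqref{mom}. The right-hand side then becomes the sum, over $q\le J$, of the averages over $n,\sigma$ of
\begin{equation}\label{one}
\int\Bigl(\bigl(f(A^\mp(S_s))e,e\bigr)-\int f(\L_q+S_s)|e|^2dx\Bigr)ds,\qquad e=e_{qn\sigma}.
\end{equation}

The two components of $e$ contribute separately. After a conjugation, a rotation and a gauge transformation, we may assume that $\nu=(1,0)$ and that the component is $\CW_q\phi$. The Fourier transform in $x_2$ turns the corresponding summand of $A^\mp(S_s)$ into multiplication by $\gh_J^\mp(k+s)$. So the contribution of this component to \eqref{one} is
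\[
\|\phi\|^2\int\Bigl(\bigl(f(\gh_J^\mp(k))h_q,h_q\bigr)-\int f\bigl(\L_q+u(y+k)\bigr)h_q(y)^2dy\Bigr)dk .
\]
The integrand is $O(\jb k^{-2})$. Since $h_q^2$ is even, the inner integral may be replaced by $f(\L_q+u(k))$. The squared norms of the two components add up to one. Summing over $q$, we find that \eqref{mom} tends to $-\int f'\beta_J^\pm\,d\l$.

By \eqref{dL1}, the functions $\beta^\pm_{R,J}$ are bounded in $L^1(\R)$, and they have a common compact support. Hence they converge to $\beta_J^\pm$ against all continuous functions. They are also non-decreasing between consecutive points of the set $\{\L_q+a,\L_q+b\}$. Consequently, if $\varkappa<\infty$,
\[
\beta_J^\pm(\l-0)\le\liminf_{R\to\infty}\beta^\pm_{R,J}(\l)\le\limsup_{R\to\infty}\beta^\pm_{R,J}(\l)\le\beta^\pm_J(\l+0).
\]
Apply Fatou's lemma in $R$, using Step 1, and then dominated convergence in $J$, using Step 2.
\end{proof}

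\section{The second term}\label{second:sect}

\subsection{Blow-up}
Write $V_{x,t}=V(x+\cdot/t)$. For $U=V^{(t)}$, the right-hand sides of \eqref{up} and \eqref{low}, divided by $t$, become
\[
t\int d^\pm(\l;V_{x,t})\,dx .
\]
To evaluate such integrals, put
\[
\Theta(U)=\min_c\int|U-c|^2w\,dx,\qquad\gamma(U)=\int\jb z^{-5}\,d|DU|(z).
\]
Let $c$ be the mean of $U$ over the unit disc. The Sobolev--Poincar\'e inequality gives $\|U-c\|_{L^2(|x|<r)}\le Cr|DU|(\{|x|<r\})$ for $r\ge1$. Summing over dyadic $r$, we get
\begin{equation}\label{poinc}
\Theta(U)\le\int|U-c|^2w\,dx\le C\gamma(U)^2 .
\end{equation}
For $y\in\Gamma_V$ let $S^y_s$ be the step function built from $a(y)$, $b(y)$ and the normal $\nu(y)$ that points to the side of $b(y)$.

\begin{lem}\label{blow:lem}
Let $V\in BV(\R^2)$, $|V|\le M$. Let $\Psi$ be a functional on $\{|U|\le M\}$, upper semicontinuous in $L^1_{\rm loc}$, with $|\Psi|\le C\Theta$. Then
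\[
\limsup_{t\to\infty}t\int\Psi(V_{x,t})\,dx\le\int_{\Gamma_V}\int_\R\Psi(S^y_s)\,ds\,d\CH^1(y).
\]
\end{lem}

\begin{proof}
We may assume that $DV\ne0$. Since $\gamma(V_{x,t})=t\int\jb{t(y-x)}^{-5}d|DV|(y)$, Fubini's theorem gives
\[
t\int\Psi(V_{x,t})\,dx=\iint\jb z^{-5}\,\frac{\Psi(V_{y+z/t,t})}{\gamma(V_{y+z/t,t})}\,dz\,d|DV|(y).
\]
By \eqref{poinc}, the modulus of the quotient is at most $C\min(1,\gamma)$. We use the following facts from \cite[Ch.~2, 3]{AFP}, in which $D_r(y)$ is the disc of radius $r$ about $y$.
\begin{itemize}
\item For $|DV|$-a.e.\ $y\notin\Gamma_V$ we have $|DV|(D_r(y))=o(r)$ as $r\to0$.
\item On $\Gamma_V$ we have $d|DV|=(b-a)\,d\CH^1$.
\item For $\CH^1$-a.e.\ $y\in\Gamma_V$ we have $V_{y,t}\to S_0^y$ in $L^1_{\rm loc}$, $|DV_{y,t}|\to|DS^y_0|$ vaguely, and $\sup_r|DV|(D_r(y))/r<\infty$.
\end{itemize}
At the points of the first kind $\gamma\to0$, so the quotient tends to zero. At the jump points its upper limit is at most $\Psi(S^y_s)/\gamma(S^y_s)$, where $s=z\cdot\nu$. Now
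\[
\gamma(S_s^y)=(b-a)\int_{z\cdot\nu=s}\jb z^{-5}d\CH^1(z),
\]
so the integral of this bound against $\jb z^{-5}dz$ equals $(b-a)^{-1}\int\Psi(S^y_s)\,ds$. Fatou's lemma completes the proof.
\end{proof}

Replacing $\Psi$ by $-\Psi$ gives the corresponding lower bound. In the next two proofs we write out only the upper bounds. The lower bounds are obtained by the same steps from \eqref{low}.

\subsection{Proof of Theorem \ref{BV:thm}}
Part (a) follows from \eqref{L1} and \eqref{diff}. For (b), note that $\tr f(H^{(t)})=-\int f'\xi\,d\l$, and similarly for $\xc$. So it suffices to prove that
\begin{equation}\label{weak}
t^{-1}\int\varphi(\l)\bigl(\xi(\l;V^{(t)})-t^2\xc(\l;V)\bigr)\,d\l\to\int\varphi\,\COB\,d\l
\end{equation}
for continuous $\varphi$ with compact support in the gap. We have $\COB\in L^1_{\rm loc}$ by Lemma \ref{edge:lem}. In view of \eqref{L1}, we may take $\varphi$ smooth and non-negative. Put $f_0(\l)=\int_\l^\infty\varphi$ and
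\[
\Psi(U)=\frac1{2R^2}\tr f_0\bigl(\Pi A^-(U)\Pi\bigr)-\sum_{q\le J}\int f_0(\L_q+U)\rho_q\,dx .
\]
This functional is continuous. It differs from $\int\varphi(\l)d^+(\l;U)\,d\l$ by at most $CR^{-2}\tr F(U)$. By \eqref{omega}, this error contributes $O(1/R)$ to the integral $t\int dx$, uniformly in $t$. It also contributes $O(1/R)$ to the integral over $\Gamma_V\times\R$.

Let $c$ realize $\Theta(U)$. Then
\[
\Pi A^-\Pi=\L+c+\Pi(U-c)\Pi+O(\Theta),\qquad\|\Pi(U-c)\Pi\|^2\le C_R\Theta .
\]
Expand both terms of $\Psi$ about the constant potential $c$. The terms of order zero cancel. So do the linear terms, both of which equal $\sum_qf_0'(\L_q+c)\int(U-c)\rho_q$. Hence $|\Psi|\le C_R\Theta$.

By Lemmas \ref{bracket:lem} and \ref{blow:lem}, the upper limit of the left-hand side of \eqref{weak} is at most
\[
\int_{\Gamma_V}\int\varphi\,\beta^+_{R,J}\,d\l\,d\CH^1+C/R .
\]
Since $\int_{\Gamma_V}(b-a)\,d\CH^1<\infty$, Lemma \ref{edge:lem} applies to the measure $\varphi\,d\l\,d\CH^1$. Let $R\to\infty$ and then $J\to\infty$. \qed

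\subsection{Proof of Theorem \ref{second:thm}}
Call $\l$ \emph{regular} if each $\mu=\l-\L_q$ satisfies \eqref{reg} and, for all $j$, $L>0$ and $y\in\R^2$,
\begin{equation}\label{reg3}
\lim_{t\to\infty}t\int_{\Omega_j\cap\{|V_j-\mu|\le L/t\}}\bigl|\nabla V_j(x+y/t)-\nabla V_j(x)\bigr|\,dx=0 .
\end{equation}
For $V_j\in C^1$, condition \eqref{reg3} follows from \eqref{reg}.

For Lipschitz $V_j$, almost every $\l$ is regular. Indeed, the two conditions \eqref{reg} hold for a.e.\ $\mu$ by the differentiation theorem for monotone functions and by Fubini's theorem. To check \eqref{reg3}, choose continuous vector fields $g_i$ with $\sum_i\|\nabla V_j-g_i\|_1<\infty$. Let $\varrho_i$ be the a.e.\ derivative of the image of the measure $|\nabla V_j-g_i|\,dx$ under $V_j$. For a.e.\ $\mu$, the upper limit in \eqref{reg3} is at most $C(L+|y|)\varrho_i(\mu)$ for every $i$. Since $\sum\|\varrho_i\|_1<\infty$, we have $\varrho_i\to0$ a.e.

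Fix a regular $\l$ in a gap. By \eqref{diff} it suffices to show that both $\xi(\l;V^{(t)})$ and $\xi(\l+0;V^{(t)})$ equal $t^2\xc(\l;V)+t\COB(\l;V)+o(t)$.

We may assume that the $V_j$ have compact support. To see this, take $\e<\d(0)/2$ and a cut-off $\zeta_0\in C_0^\infty$, $0\le\zeta_0\le1$, equal to one near all the sets $\{|V_j|\ge\e\}$. Then $V$ lies between the two potentials $\zeta_0V\pm(1-\zeta_0)\e$, which are constant near infinity. They have the same coefficients $\xc(\l)$, $\COB(\l)$ as $V$, and $\l$ is regular for them. The constant $\pm\e$ is removed by shifting $\l$, and Lemma \ref{mono:lem} applies.

Let $|V_j|\le M$; the constants may now depend on $V$ and $\l$. Write $\d=\d(V(x))$. Let $\zeta$ be a continuous non-decreasing function, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For small $\eta$ and large $L$, split the integral $t\int d^+(\l;V_{x,t})\,dx$ into three parts $I_1+I_2+I_3$ by means of
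\[
1=\zeta(\d/\eta)+\bigl(\zeta(t\d/L)-\zeta(\d/\eta)\bigr)+\bigl(1-\zeta(t\d/L)\bigr).
\]

\emph{Step 1: the jumps.} By a shift of the variable $x$, we have $I_1=t\int\Psi(V_{x,t})\,dx$, where
\[
\Psi(U)=\int_{[0,1]^2}\zeta\bigl(\d(U(y))/\eta\bigr)\,d^+\bigl(\l;U(y+\cdot)\bigr)\,dy .
\]
This functional is upper semicontinuous, and $|\Psi|\le C_R\eta^{-2}\Theta$ by \eqref{dpoint} with $c=U(y)$. Lemma \ref{blow:lem} yields
\[
\limsup_{t\to\infty}I_1\le\int_{\Gamma_V}\int\zeta\bigl(\d(u(s))/\eta\bigr)d^+(\l;S^y_s)\,ds\,d\CH^1(y).
\]
At $\CH^1$-a.e.\ $y\in\Gamma_V$, each of the values $a(y)$, $b(y)$ equals $V_j(y)$ for some $j$ with $y\in\partial^*\Omega_j$, see \cite[Theorem 4.17]{AFP}. So \eqref{reg} implies that $\int_{\Gamma_V}\Upsilon\,d\CH^1<\infty$. By Lemma \ref{edge:lem}, the bound just obtained tends to $\int_{\Gamma_V}\beta^+_{R,J}\,d\CH^1$ as $\eta\to0$.

\emph{Step 2: interfaces near the level sets.} For $x\in\Omega_j$ put
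\[
\theta(x)=\int\chi(x+y/t\notin\Omega_j)\,w(y)\,dy .
\]
We claim that
\begin{equation}\label{theta}
\lim_{\eta\to0}\limsup_{t\to\infty}\ t\int_{\d\le2\eta}\Bigl(\frac{\theta}{\d+1/t}\Bigr)^{1/2}dx=0 .
\end{equation}
Apply \eqref{poinc} to $U=\chi_{\Omega_j}(x+\cdot/t)$, together with the standard potential estimate $|U(0)-c|\le C\int_{|z|<1}|z|^{-1}d|DU|$. For a.e.\ $x\in\Omega_j$ this gives
\[
\theta(x)^{1/2}\le Ct\int_{\partial^*\Omega_j}|z|^{-1}\jb z^{-4}\,d\CH^1(y),\qquad z=t(y-x).
\]
By the Lipschitz condition,
\[
\d_j(y):=\d(V_j(y))\le\d+C|z|/t\le C\jb z(\d+1/t).
\]
Hence the expression under the limits in \eqref{theta} is at most
\[
C\sum_j\int_{\partial^*\Omega_j}\int\chi\bigl(\d_j(y)\le2\eta+C|z|/t\bigr)\,\d_j(y)^{-1/2}\,|z|^{-1}\jb z^{-7/2}\,dz\,d\CH^1(y).
\]
Now \eqref{theta} follows from \eqref{reg} by dominated convergence.

If both $x$ and $x+y/t$ lie in $\Omega_j$, then $|V_{x,t}(y)-V(x)|\le C|y|/t$. So the first bound in \eqref{dpoint}, with $c=V(x)$, and the boundedness of $d^+$ imply
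\[
|d^+(\l;V_{x,t})|\le C_R\jb{t\d}^{-2}+C_R\bigl(\theta/(\d+1/t)\bigr)^{1/2}.
\]
By the first condition in \eqref{reg}, the first term contributes at most $C_R/L$ to $I_2$. Together with \eqref{theta}, this shows that $\limsup_t|I_2|\to0$ as $L\to\infty$ and $\eta\to0$.

\emph{Step 3: the level sets.} The integral $I_3$ is a finite sum of integrals over the sets
\[
X_t=\{x\in\Omega_j:|V_j(x)-\mu|\le2L/t\},\qquad\mu=\l-\L_q .
\]
Fix $j$ and $q$, and put $s(x)=t(\mu-V_j(x))$ and $g(x)=\nabla V_j(x)$. Let $\gp_t$ be the image of the measure $t\,dx$ on $\Omega_j$ under the map $(s,g)$. By \eqref{reg}, any sequence $t\to\infty$ has a subsequence along which $\gp_t$ converges vaguely. The limit $\gp$ is supported where $|g|\le C$ and satisfies $\gp(\{|s|<r\})\le Cr$ for all $r>0$.

The measure $\gp$ is invariant under $(s,g)\mapsto(s-g\cdot y,g)$ for every $y\in\R^2$. To see this, substitute $x\mapsto x+y/t$ in $t\int\chi_{\Omega_j}\psi(s,g)\,dx$, where $\psi\in C^1_0(\R^3)$. Replacing $\chi_{\Omega_j}(x+y/t)$ by $\chi_{\Omega_j}(x)$ costs at most
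\[
C|y|\,\CH^1\bigl(\partial^*\Omega_j\cap\{|V_j-\mu|\le C/t\}\bigr),
\]
which tends to zero by \eqref{reg}. By \eqref{reg3} and integration along segments, we may then replace $(s,g)(x+y/t)$ by $(s(x)-g(x)\cdot y,g(x))$. This proves the invariance. It follows that on $\{g\neq0\}$ we have $\gp=ds\otimes\gp'(dg)$, where $\gp'$ has total mass at most $C$.

By \eqref{theta}, $t\int_{X_t}(t\theta)^{1/2}dx\to0$. Combine this with \eqref{reg3}. Outside a subset of $X_t$ of measure $o(1/t)$, we then have uniformly in $x$
\[
\int\bigl|t(V_{x,t}(y)-V(x))-g\cdot y\bigr|\,w(y)\,dy\to0,\qquad t\int|V_{x,t}-V(x)|^2w\,dy\to0 .
\]
The exceptional subset contributes $o(1)$ to $I_3$. For the remaining $x$,
\[
A_Q^-(V_{x,t})=\L+V(x)+t^{-1}\bigl(K(g)+o(1)\bigr),\qquad K(g)=\Pi(g\cdot y)\Pi-F(g\cdot y).
\]
Let $\kappa_1(g),\dots,\kappa_{2R^2}(g)$ be the eigenvalues of the compression of $K(g)$ to the level $q$. By first order perturbation theory, the eigenvalues of $A_Q^-$ near $\l$ are $\l+t^{-1}(\kappa_i(g)-s+o(1))$. The other levels contribute the same amount, up to $o(1)$, to the two terms of $d^+$. Therefore $d^+(\l;V_{x,t})\le G_\e(s,g)+o(1)$ for each $\e>0$, where
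\[
G_\e(s,g)=\frac1{2R^2}\#\{i:\kappa_i(g)\le s+\e\}-\int\chi(g\cdot y<s-\e)\rho_q(y)\,dy .
\]
The functions $G_\e$ are upper semicontinuous and decrease to $G_0$ as $\e\downarrow0$. So, along our subsequence, the upper limit of the contribution of $X_t$ is at most $\int(1-\zeta(|s|/L))G_0\,d\gp$.

Since $|G_0|\le C_R\jb s^{-2}$, this bound tends to $\int G_0\,d\gp$ as $L\to\infty$. The set $\{g=0\}$ contributes nothing, because $G_0(s,0)=0$ for $s\ne0$ and $\gp(\{s=0\})=0$. For $g\neq0$, the integral over $s$ is a difference of traces:
\begin{align*}
\int G_0(s,g)\,ds&=\int(g\cdot y)\rho_q\,dy-\frac1{2R^2}\sum_i\kappa_i(g)\\
&=\frac{C_0}{R^2}\sum_{n\in Q}r_n^{-2}\omega_n(g\cdot y)\le\frac{C|g|}R .
\end{align*}
Thus $\int G_0\,d\gp\le C/R$.

Collecting the three steps and using \eqref{up}, we obtain
\[
\limsup_{t\to\infty}t^{-1}\bigl(\xi(\l+0;V^{(t)})-t^2\xc(\l;V)\bigr)\le\int_{\Gamma_V}\beta^+_{R,J}\,d\CH^1+\frac CR .
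\]
Let $R\to\infty$ and then $J\to\infty$. By Lemma \ref{edge:lem}, the upper limit is at most $\COB(\l;V)$. The lower bound for $\xi(\l;V^{(t)})$ is symmetric, since $\xc(\l+0;V)=\xc(\l;V)$ by \eqref{reg}. \qed

\section{Reduction to a bounded potential: proof of Theorem \ref{first:thm}}\label{first:sect}

Semi-boundedness and discreteness were established in Section \ref{index:sect}. By \eqref{diff} and the monotonicity in $\l$, it remains to prove that
\begin{equation}\label{xi}
\xc(\l;V)\le\liminf_{t\to\infty}t^{-2}\xi(\l;V^{(t)}),\qquad
\limsup_{t\to\infty}t^{-2}\xi(\l;V^{(t)})\le\xc(\l+0;V).
\end{equation}
Replacing $V$ by $V\chi(|V|>\e)$ changes the operator by at most $\e$, and for small $\e$ it does not change $\xc$ near $\l$. By Lemma \ref{mono:lem} we may therefore assume that $V\in L^1$ and $\Phi(V_-)\in L^1$.

The right-hand side of \eqref{L1} tends to zero for every $V\in L^1$. Average $\xi$ over $(\l-\e,\l)$ and over $(\l,\l+\e)$, and use its monotonicity. This proves \eqref{xi} for bounded $V$. By the note following \eqref{L1}, it also proves the first inequality for $V$ bounded below. For general $V$, the first inequality follows by comparison with $\max(V,-M)$ and monotone convergence as $M\to\infty$.

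For the second inequality, put $V_M=\max(-M,\min(V,M))$ and $W_M=(V_--M)_+$, so that $V\ge V_M-W_M$. By Lemma \ref{orlicz:lem},
\[
H^{(t)}\ge(1-\eta)H_0+V_M^{(t)}-\eta
\]
on a subspace of codimension at most $C_\eta t^2\int\Phi(W_M)$, where $C_\eta$ does not depend on $M$. For small $\eta$, Lemma \ref{mono:lem} and the bounded case give
\[
\limsup_{t\to\infty}t^{-2}\xi(\l;V^{(t)})\le\xc\Bigl(\frac{\l+\eta}{1-\eta}+0;\frac{V_M}{1-\eta}\Bigr)+C_\eta\int\Phi(W_M).
\]
Let $M\to\infty$ and then $\eta\to0$. Since $|\ell(\l'-v)-\ell(\l')|\le C|v|$ for $\l'$ near $\l$, Fatou's lemma bounds the result by $\xc(\l+0;V)$. \qed

\smallskip
The same proof applies to $V(T^{-1}x)$ for any matrices $T$ with $\|T^{-1}\|\to0$, with $|\det T|$ in place of $t^2$. It therefore also covers the dilations of \cite{Pu}.

\section{Counterexamples: proof of Theorem \ref{sharp:thm}}\label{sharp:sect}

We use the following fact twice. If $W_k\to W$ weak-$*$ in $L^\infty$ and the supports lie in a fixed bounded set $S$, then $H_0+W_k\to H_0+W$ in the norm resolvent sense. This holds because $\chi_S(H_0+1)^{-1/2}$ is compact.

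\subsection{Part (a)}
Let $m_j$ be the measure of the layer $\{2^j<\pm V\le2^{j+1}\}$. Put $\Phi_j=2^j$ for the sign $+$ and $\Phi_j=j2^j$ for the sign $-$. For one of the signs, which we fix, $\sum_{j\ge1}\Phi_jm_j=\infty$. By a \emph{$j$-bump} we mean a compactly supported function whose non-zero values are distributed proportionally to the values of $V$ on the $j$-th layer.

We claim the following for $\l>\L_0$ in a gap. For all large $j$ with $m_j>0$ and every $\e>0$, there is a $j$-bump $W$ with $|\{W\ne0\}|\le C(\l)/\Phi_j$ such that $H_0+W$ has an eigenvalue within $\e$ of $\l$.

For the sign $-$, take a $j$-bump $W_1$ that is non-zero exactly on the unit disc, and put $W_r=W_1(\cdot/r)$. The operator $|W_r|^{1/2}(H_0-\l)^{-1}|W_r|^{1/2}$ is norm continuous in $r$ and tends to zero as $r\to0$. On the unit disc, the kernel of $(H_0-\l)^{-1}$ is $-\frac1{2\pi}\log|x-y|+O(1)$. Testing on $|W_r|^{-1/2}\chi(|x|<r)$, we see that the top eigenvalue is at least $2^{j-1}r^2(\log r^{-1}-C)$. This exceeds $1$ when $r^2=16/\Phi_j$ and $j$ is large. So the top eigenvalue equals $1$ for some smaller $r$, and then $\l$ is an eigenvalue of $H_0+W_r$.

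For the sign $+$, take a square $S$ so large that $\chi_S(H_0-\l)^{-1}\chi_S$ has a negative eigenvalue $-1/\kappa$. This is possible since $\l>\L_0$. Then $\l$ is an eigenvalue of $H_0+\kappa\chi_S$. If $2^j>\kappa$, the function $\kappa\chi_S$ is a weak-$*$ limit of $j$-bumps that are periodic in $S$ and occupy a set of measure at most $\kappa|S|2^{-j}$. The claim follows.

Choose a sequence $\l^{(i)}$ dense in the gaps above $\L_0$. Choose disjoint finite sets $I_i$ of sufficiently large indices with
\[
\sum_{j\in I_i}\Phi_jm_j\ge2iC(\l^{(i)}).
\]
For $j\in I_i$ take the bump $W$ given by the claim with $\l=\l^{(i)}$ and $\e=1/i$. If $t_i$ is large, the layers $j\in I_i$ have enough measure to make at least $it_i^2$ copies of the functions $W(t_i\,\cdot)$ in total. We take $t_i\ge i$ so large that each copy has $L^2$ norm at most $1/i$ and a support of diameter at most $1$.

Rearrange the rest of $V\chi(|V|>1)$ into bounded pieces with supports of diameter at most $1$ and with $L^2$ norms tending to zero. Place all the copies and pieces in the upper half-plane, at distance at least $3$ from one another and from its boundary. Realize the values $0<|V|\le1$ in the lower half-plane. The resulting function $\tilde V$ lies in $L^2_{\rm loc}$, and its $L^2$ norms over unit discs tend to zero at infinity. Hence every $\tilde V^{(t)}$ is $H_0$-compact.

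In $\tilde V^{(t_i)}$, each copy is a translate of $W$ surrounded by a zone of width $3t_i$ where the potential vanishes. Cut off the magnetic translates of the eigenfunctions within these zones. If $t_i$ is large enough, we get at least $it_i^2$ functions with disjoint supports, on whose span
\[
\|(H_0+\tilde V^{(t_i)}-\l^{(i)})v\|\le2i^{-1}\|v\|.
\]
So at least $it_i^2$ eigenvalues lie within $2/i$ of $\l^{(i)}$, and (a) follows.

\subsection{Part (b)}
Fix $M>\L_0-\l$ different from all the numbers $\L_q-\l$. The functions $|V|\le M$ supported in the unit square $S$ form a complete metric space with the distance $|\{V\ne V'\}|$. On this space $\xc(\l;V)$ and $\xc(\l+0;V)$ are Lipschitz functions of $V$. For fixed $t$, the function $N(\l;H^{(t)})$ is lower semicontinuous. Hence the sets
\[
\mathcal O_n=\bigl\{V:\ t^{-2}N(\l;H^{(t)})>\xc(\l+0;V)-1/n\ \text{ for some }t>n\bigr\}
\]
are open.

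They are also dense. Given $V$, put $V'=(1-\e)V-\e M\chi_S$, so that $\xc(\l;V')\ge\xc(\l+0;V)$. By Theorem \ref{first:thm}, there is $t>n$ with
\[
t^{-2}N(\l;H_0+V'^{(t)})>\xc(\l+0;V)-1/(2n).
\]
Now $V'$ is a weak-$*$ limit of functions $V_k$ obtained by replacing $V$ with $-M$ on periodic subsets of $S$ of measure $\e$. If $\e$ is small and $k$ is large, then $V_k\in\mathcal O_n$.

The same argument with $+M$ shows that the sets where $t^{-2}N(\l+0;H^{(t)})<\xc(\l;V)+1/n$ for some $t>n$ are open and dense. By Baire's theorem, both bounds in \eqref{RS} are attained for a dense set of $V$. The two bounds are distinct on the non-empty open set where $|\{V=\l-\L_0\}|>0$.

\subsection{Part (c)}
Let $v$ be the middle-third Cantor function on $[1,2]$, extended by $0$ to the left and by $1$ to the right. Put $V(x)=B(v(|x|)-1)$. For $\l=B\mu$ with a non-dyadic $\mu\in(0,1)$, we have $\COA(-\infty,\l;V)=B\rho^2/2$, where $v(\rho)=\mu$.

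In the symmetric gauge, the normalized functions $\psi_m=c_m(x_1+ix_2)^me^{-B|x|^2/4}$, $m\ge0$, of the lowest level are orthogonal with respect to the form of $H^{(t)}$. Moreover,
\[
(H^{(t)}\psi_m,\psi_m)=B\,\mathbb E_m v(r/t),
\]
where $Br^2/2$ has the Gamma distribution with parameter $m+1$. This mean is non-decreasing in $m$. Therefore $N(\l;H^{(t)})>m$ whenever $\mathbb E_mv(r/t)<\mu$.

For a.e.\ $\mu$ and every $l$, there are infinitely many $k$ such that the binary digits of $\mu$ in the places $k+1,\dots,k+l$ are all equal to $1$. For such $k$ we have $0\le p2^{-k}-\mu\le2^{-k-l}$ with an integer $p$. Let $r_0\ge\rho$ be the left end of the interval on which $v=p2^{-k}$. This interval has length at least $3^{-k}$.

Take $t=3^{k+i}$ and $y=r-tr_0$. Self-similarity gives $v(r_0-1/t)=p2^{-k}-2^{-k-i}$. Together with the H\"older continuity of $v$, of order $\log2/\log3$, this implies
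\[
2^{k+i}\bigl(v(r/t)-\mu\bigr)\le2^{i-l}-\chi(y\le-1)+Cy\,\chi(y\ge3^i).
\]
Fix $L>0$, and let $m$ be the least integer with $m\ge B(tr_0+L)^2/2$. By the central limit theorem, as $k\to\infty$ the variable $y$ converges in law, with its moments, to a non-degenerate Gaussian variable with mean $L$. Choose first $i$ and then $l$ so large that the limit of the mean of the right-hand side is negative. Then, along a sequence $t\to\infty$,
\[
N(\l;H^{(t)})>B(t\rho+L)^2/2\ge t^2\COA(-\infty,\l;V)+BLt .
\]
Since $L$ is arbitrary, (c) follows. \qed

\end{document}
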